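\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\w}{\omega}
\renewcommand{\l}{\ell}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\title{Positive Solutions of the\\ Kirillov--Reshetikhin Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characters of Kirillov--Reshetikhin modules obey a system of quadratic
relations, the $Q$-system.  In 1998, Kleber proved that for a classical Lie
algebra no other family of genuine characters with the same highest weights
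obeys them.  We decide, for every affine type, whether this statement is true.

It is true for $E_6$, $E_7$, $E_8$ and $F_4$, and for the twisted types
$A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$ and $E_6^{(2)}$.  One argument covers all of
these and the classical types, and it needs only the weight multiplicities of
one sufficiently large character at each node.

It is false for $G_2$, and also for $D_4^{(3)}$ and $A_{2n}^{(2)}$.  In each of
these types we construct infinitely many solutions consisting of genuine
characters.  For $G_2$ and $D_4^{(3)}$ we also count them: the number in which
the smaller fundamental character has acquired $a$ extra trivial summands is
$a^3/8+O(a^{5/2})$.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra.  For each node $\l$ of its Dynkin
diagram and each $m\geq0$, the quantum affine algebra $U_q(\hat\g)$ has a
Kirillov--Reshetikhin module with highest weight $m\w_\l$.  We write $K_m(\l)$
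for its character.  Kirillov and Reshetikhin~\cite{KR} predicted that these
characters solve a system of polynomial relations, which for simply-laced $\g$
reads
$$
Q_m(\l)^2=Q_{m+1}(\l)\,Q_{m-1}(\l)+\prod_{k\sim\l}Q_m(k).
$$
The relations have many solutions in virtual characters, since the $Q_1(\l)$ may
be chosen freely.  Kleber (\cite[Theorem~4.2]{thesis}, also~\cite{Kl}) discovered
that when $\g$ is classical, just one of the solutions with the correct highest
weights is free of negative multiplicities.

Later work identified the solution $K$ in a different way.  Hatayama, Kuniba,
Okado, Takagi and Yamada \cite[Theorem~8.1]{HKOTY} showed for every $\g$ that a
solution in characters is given by the fermionic formula, provided it has a
prescribed asymptotic behavior as $m\to\infty$.  Kuniba and Nakanishi~\cite{KN}
simplified this hypothesis to the convergence of $e^{-m\w_\l}Q_m(\l)$; see
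also~\cite{KNT}.  Nakajima~\cite{N} and Hernandez~\cite{H1,H2} proved that the
actual characters satisfy the relations and converge, and Di~Francesco and
Kedem~\cite{DK} completed the proof of the original multiplicity formula.  None
of this says whether positivity can replace the asymptotic hypothesis, and we
know of no earlier answer for any exceptional or twisted type.  (Extending the
results to twisted types is part of the second question in the last chapter
of~\cite{thesis}.)

We answer the question in all types.  Among the simple Lie algebras there is
exactly one for which Kleber's theorem fails, namely $G_2$.
Section~\ref{sec_relations} sets up the relations, Section~\ref{sec_main} states
and proves the results, and Section~\ref{sec_questions} says what remains open.

\section{Polynomial relations}
\label{sec_relations}

Let $\g$ have simple roots $\alpha_\l$, fundamental weights $\w_\l$, Weyl group
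$W$ and Cartan integers $c_{k\l}=\pair{\alpha_\l}{k}$.  Let $\Gamma$ be the set of
nonnegative integer combinations of simple roots, and write $\lambda\preceq\mu$
if $\mu-\lambda\in\Gamma$.  The irreducible character with highest weight
$\lambda$ is $V(\lambda)$, and $R$ is the ring which these characters span over
$\Z$.

The $Q$-system consists of the equations
\begin{equation}\label{polyrel}
Q_m(\l)^2=Q_{m+1}(\l)\,Q_{m-1}(\l)+\prod_{k\sim\l}\cQ(m,\l,k),\qquad m\geq1,
\end{equation}
where $k$ runs over the neighbors of $\l$.  In the untwisted types,
$$
\cQ(m,\l,k)=\begin{cases}
Q_{rm}(k)&\text{if }(\alpha_\l,\alpha_\l)=r(\alpha_k,\alpha_k),\ r=1,2,3,\\[2pt]
\prod_{i=0}^{r-1}Q_{\lfloor(m+i)/r\rfloor}(k)&
\text{if }r(\alpha_\l,\alpha_\l)=(\alpha_k,\alpha_k),\ r=2,3.
\end{cases}
$$

The twisted systems \cite{HKOTT,H2} come from folding.  Take a simply-laced
algebra $\tilde\g$ with a nontrivial diagram automorphism, let $\g$ be the fixed
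subalgebra, and identify the unknowns at nodes in the same orbit.  In types
$A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, the algebra $\g$
is $C_n$, $B_n$, $F_4$ and $G_2$ respectively, and
$\cQ(m,\l,k)=Q_m(k)^{-c_{k\l}}$.  In type $A_{2n}^{(2)}$ we have
$\g=\mathfrak{so}(2n+1)$, and the last term of~(\ref{polyrel}) is
$Q_m(\l-1)Q_m(\l+1)$, where $Q_m(0)=1$ and $Q_m(n+1)=Q_m(n)$.  In this one type,
$\w_n$ will stand for twice the spin weight.  In all twisted types we define
$K_m(\l)$ by restricting the Kirillov--Reshetikhin characters of $\tilde\g$ to
$\g$.

Outside type $A_{2n}^{(2)}$, the relations share the following property:
\begin{equation}\label{subscripts}
\text{$\cQ(m,\l,k)$ is a product of terms $Q_{m'}(k)$ whose subscripts add up to
$-c_{k\l}\,m$.}
\end{equation}

\begin{defn}
A {\em solution} is a family $Q_m(\l)\in R$ which satisfies~(\ref{polyrel}) and in
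which $Q_m(\l)$ is $V(m\w_\l)$ plus an integer combination of $V(\lambda)$ with
$\lambda\prec m\w_\l$.  In particular $Q_0(\l)=1$.  A solution is {\em positive}
if every $Q_m(\l)$ is the character of a $\g$-module.
\end{defn}

\section{Main Theorem}
\label{sec_main}

We rely on the following result; see~\cite{N} and \cite[Theorem~3.3]{H1}.

\begin{thm}[Nakajima, Hernandez]\label{thm_NH}
The family $K$ is a positive solution.  For each $\l$ and each $\gamma\in\Gamma$,
the multiplicity of the weight $m\w_\l-\gamma$ in $K_m(\l)$ is eventually constant
in $m$.
\end{thm}

The twisted case follows from the simply-laced one, because restriction sends
simple roots to simple roots and fundamental weights to the weights $\w_\l$.
Kleber's theorem says that $K$ is the only positive solution in the untwisted
types $A$, $B$, $C$ and $D$.  The complete statement is this.

\begin{thm}\label{thm_main}
The family $K$ is the only positive solution of the $Q$-system if and only if the
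type is not $G_2^{(1)}$, $D_4^{(3)}$ or $A_{2n}^{(2)}$.  Each of these types has
infinitely many positive solutions.
\end{thm}

We call the remaining types {\em rigid}.  Theorem~\ref{thm_main} follows from
three more precise results.  The first shows that in a rigid type much less than
positivity is enough.

\begin{thm}\label{thm_rigid}
Each rigid type has a constant $M$ with the following property.  If $Q\neq K$ is a
solution, then there is a node $k$ such that $Q_m(k)$ has a negative weight
multiplicity for every $m\geq M$.
\end{thm}

For the second, let $\g=G_2$ with $\alpha_1$ short, and put $x=K_1(1)$ and
$y=K_1(2)$.  These have dimensions $7$ and $15$ in type $G_2^{(1)}$, and $8$ and
$29$ in type $D_4^{(3)}$.

\begin{thm}\label{thm_G2}
In types $G_2^{(1)}$ and $D_4^{(3)}$, solutions correspond bijectively to triples
of integers $(a,b,c)$ by
$$
Q_1(1)=x+a,\qquad Q_1(2)=y+bx+c.
$$
There is a constant $C$ for which the following hold.
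\begin{enumerate}
\item[(i)] The solution is positive whenever $a\geq1$ and
$$
\sqrt{12a}+C\leq b\leq \frac a2-C,\qquad
2a^{3/2}+Ca\leq c\leq\frac{a^2}4-Ca.
$$
\item[(ii)] Every positive solution other than $K$ has $1\leq b\leq a$ and
$$
b\leq\frac a2+C,\qquad -b-1\leq c\leq\frac{a^2}4+Ca.
$$
\end{enumerate}
So the number of positive solutions with a given value of $a$ is
$a^3/8+O(a^{5/2})$ as $a\to\infty$.
\end{thm}

For example, $(a,b,c)=(s^3,s^2,s^5)$ gives a positive solution for every large
integer $s$.

For the third, write the characters of $SO(2n+1)$ as symmetric polynomials in
$t_i=e^{\epsilon_i}+e^{-\epsilon_i}$, where $\epsilon_1,\ldots,\epsilon_n$ are the
short positive roots.

\begin{thm}\label{thm_A}
In type $A_{2n}^{(2)}$, replacing every $t_i$ by $t_i+c$ turns $K$ into a new
positive solution, for each integer $c\geq4$.
\end{thm}

\begin{cor}
If $\g\neq G_2$, every positive solution of the untwisted system has the
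convergence property in Theorem~\ref{thm_NH}.  If $\g=G_2$, a positive solution
equals $K$ as soon as $Q_1(1)$ is irreducible, but positivity alone does not
suffice.
\end{cor}

The proofs go as follows.  For the rigid types we borrow Kleber's strategy of
testing a wrong multiplicity both at its own node and at a neighboring one.  He
does this by decomposing tensor products, one series at a time.  We follow weight
multiplicities instead and let $m$ grow, which makes the computation linear and
the same in all types.  The argument has a single gap, at the long node of $G_2$,
and we then show that a large family of solutions fits through that gap.  Type
$A_{2n}^{(2)}$ is a short application of total positivity.

\subsection*{The rigid types}

In this subsection we exclude only $A_{2n}^{(2)}$, since the first two lemmas will
be used for $G_2$ as well.  Let $Q\neq K$ be a solution, and put
$\bar Q_m(\l)=e^{-m\w_\l}Q_m(\l)$.  This is a polynomial in the $e^{-\alpha_i}$
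with constant term $1$.  By~(\ref{subscripts}), the relations become
\begin{equation}\label{normalized}
\bar Q_m(\l)^2=\bar Q_{m+1}(\l)\,\bar Q_{m-1}(\l)
+e^{-m\alpha_\l}\prod_{k\sim\l}\bar\cQ(m,\l,k).
\end{equation}
Let $d_m(\l;\gamma)$ be the coefficient of $e^{-\gamma}$ in
$\bar Q_m(\l)-\bar K_m(\l)$.  Let $\Sigma$ be the set of $\gamma\in\Gamma$ for which
some $d_m(\l;\gamma)$ is nonzero.  It is nonempty and does not contain $0$.

We will subtract equation~(\ref{normalized}) for $K$ from the same equation for
$Q$.  Note that a product of $\bar Q$'s minus the corresponding product of
$\bar K$'s telescopes into a sum with one term for each factor.  That term is the
difference $\bar Q-\bar K$ for the factor, times a polynomial with constant
term $1$.

\begin{lemma}\label{lem_own}
Let $\beta$ be a minimal element of $\Sigma$.  There are a node $\l$ and an integer
$\kappa\neq0$ such that $d_m(\l;\beta)=m\kappa$ for all $m$, and $d_m(k;\beta)=0$
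for all $m$ and all $k\neq\l$.  The weight $\w_\l-\beta$ is dominant.
\end{lemma}

\pf Compare coefficients of $e^{-\beta}$ in the relations at a node $k$.  The last
term contributes nothing, because of its factor $e^{-m\alpha_k}$ and the
minimality of $\beta$.  So $2d_m(k;\beta)=d_{m+1}(k;\beta)+d_{m-1}(k;\beta)$, and
$d_m(k;\beta)=m\,d_1(k;\beta)$.

Choose $\l$ with $\kappa=d_1(\l;\beta)\neq0$.  Then $\w_\l-\beta$ is a maximal weight
of the $W$-invariant element $Q_1(\l)-K_1(\l)$, so it is dominant.  Thus
$\pair\beta\l\leq1$, and $\pair\beta i\leq0$ for $i\neq\l$.  Since $\beta\in\Gamma$
and $(\beta,\beta)>0$, at least one of these numbers is positive.  So $\l$ is the
only node with $\pair\beta\l>0$, and is determined by $\beta$.
\qed

This proof applies equally to any two solutions.  In particular, a solution is
determined by the characters $Q_1(\l)$.

\begin{lemma}\label{lem_neighbor}
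Keep $\beta$, $\l$ and $\kappa$ as above, let $j\sim\l$, and put
$e_m=d_m(j;\beta+\alpha_j)$.  Suppose that no element of $\Sigma$ other than $\beta$
lies strictly below $\beta+\alpha_j$.  Then
$$
e_m=m\,e_1+(m-1)\,c_{\l j}\,\kappa\qquad\text{for }m\geq1.
$$
If $\pair\beta j=0$, then the supposition holds and $e_1=0$.
\end{lemma}

\pf Compare coefficients of $e^{-\beta-\alpha_j}$ in the relations at $j$.  Since
$d_m(j;\beta)=0$, the first two terms give $2e_m$ and $e_{m+1}+e_{m-1}$.  The last
term gives nothing if $m\geq2$, by the minimality of $\beta$.  If $m=1$ it gives
the change in the coefficient of $e^{-\beta}$ in $\prod_k\bar\cQ(1,j,k)$.  This is
$-c_{\l j}\kappa$, by Lemma~\ref{lem_own} and~(\ref{subscripts}).  Hence
$e_2=2e_1+c_{\l j}\kappa$, and $e_m$ is an arithmetic progression from $m=1$ on.

Now let $\pair\beta j=0$, and suppose that $\beta'\neq\beta$ is another minimal
element of $\Sigma$ with $\beta'\preceq\beta+\alpha_j$.  As $\beta'\not\preceq\beta$,
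we have $\beta'=\beta+\alpha_j-\eta$, where $\eta\in\Gamma$ does not involve
$\alpha_j$.  Then $\pair{\beta'}j\geq2$.  But the proof of Lemma~\ref{lem_own} shows
that a minimal element pairs to at most $1$ with every simple coroot.  So every
element of $\Sigma$ below $\beta+\alpha_j$ lies above $\beta$, which proves the
supposition.  Finally, the reflection $s_j$ sends $\w_j-\beta-\alpha_j$ to
$\w_j-\beta$, so $e_1=d_1(j;\beta)=0$.
\qed

\begin{lemma}\label{lem_exists}
Let $\g\neq G_2$.  If $0\neq\beta\in\Gamma$ and $\lambda=\w_\l-\beta$ is dominant,
then $\pair\beta j=0$ for some $j\sim\l$.
\end{lemma}

\pf Otherwise $\pair\lambda j\geq1$ for every $j\sim\l$.  Since $c_{j\l}\geq-2$, the
weight $\alpha_\l-2\beta=(\alpha_\l-2\w_\l)+2\lambda$ then pairs nonnegatively with
every simple coroot.  A dominant weight is a nonnegative combination of simple
roots.  But some coefficient of $2\beta$ is at least $2$, so $\alpha_\l-2\beta$ has
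a negative coefficient.
\qed

We can now prove Theorem~\ref{thm_rigid}.  There are finitely many pairs
$(\l,\beta)$ with $\beta\in\Gamma$ and $\w_\l-\beta$ dominant.  By
Theorem~\ref{thm_NH}, one number $L$ bounds the coefficients of all the
corresponding $e^{-\beta}$ and $e^{-\beta-\alpha_j}$ in all the $\bar K_m(k)$.  Take
$M=L+2$.

Given $Q\neq K$, choose $\beta$, $\l$ and $\kappa$ by Lemma~\ref{lem_own} and $j$ by
Lemma~\ref{lem_exists}.  There are two cases.
\begin{itemize}
\item If $\kappa<0$, the multiplicity of the weight $m\w_\l-\beta$ in $Q_m(\l)$ is
at most $L-m$.
\item If $\kappa>0$, the multiplicity of the weight $m\w_j-\beta-\alpha_j$ in
$Q_m(j)$ is at most $L-(m-1)$, by Lemma~\ref{lem_neighbor}.
\end{itemize}
Both bounds are negative for $m\geq M$.
\qed

\subsection*{\boldmath $G_2^{(1)}$ and $D_4^{(3)}$}

Here $\w_1=2\alpha_1+\alpha_2$ and $\w_2=3\alpha_1+2\alpha_2$, and the dominant
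weights up to $\w_2$ are $0\prec\w_1\prec\w_2$.  So the initial data of a solution
have the form given in Theorem~\ref{thm_G2}.  Conversely, $R=\Z[x,y]$, and the
substitution $x\mapsto x+a$, $y\mapsto y+bx+c$ is a ring automorphism which changes
each $V(\lambda)$ only by lower terms.  It therefore carries $K$ to a solution.
This proves the first sentence of the theorem.

Regard $K_m(\l)$ as a polynomial in $x$ and $y$.  For any $X$ and $Y$, let
$\cK_\l(X,Y)$ be the series $\sum_m K_m(\l)z^m$ with $X,Y$ in place of $x,y$.  We
will compare it with the much simpler series
$$
\cU_\l(X,Y)=\frac1{1-\tau+\delta},
$$
where $\tau$, $\delta$, and one or two further quantities called the {\em minor
variables}, are as follows:
$$
\begin{array}{c|ccc}
\l&\tau&\delta&\text{minor variables}\\ \hline
1&Xz&Yz^2&z\\
2&Yz&X^3z^2&z,\ Xz
\end{array}
$$

\begin{lemma}\label{lem_rational}
For each $\l$ there are integer polynomials $p$ and $q$ in $\tau$, $\delta$ and the
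minor variables, every monomial of which contains a minor variable, such that
$$
\frac1{\cK_\l(X,Y)}=1-\tau+\delta+\frac p{1+q}.
$$
\end{lemma}

\pf It is enough to treat $(X,Y)=(x,y)$.  We use the known decompositions of the
$K_m(\l)$.  In type $G_2^{(1)}$ they were conjectured in~\cite{HKOTY} and proved by
Chari and Moura~\cite{CM}; see also \cite[Section~4]{Lee}.  After reindexing, they
are
$$
K_m(1)=\sum V\bigl((r_0+r_1)\w_1+(r_2+r_3)\w_2\bigr),\qquad
K_m(2)=\sum_{k=0}^mV(k\w_2),
$$
with the first sum over nonnegative integers satisfying
$r_0+2r_1+3r_2+3r_3+3r_4=m$.  In type $D_4^{(3)}$, the characters $K_m(1)$ and
$K_m(2)$ are the restrictions of the $D_4$ characters $V(m\tilde\w_1)$ and
$\sum_{k=0}^mV(k\tilde\w_2)$, where $2$ is the central node~\cite{Ch}.

Each of these has the form $\sum V(\sum r_i\mu_i)$, summed over $\sum n_ir_i=m$.
As in \cite[Section~3.1]{Lee}, Weyl's character formula shows that the generating
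series of such a sum becomes a polynomial in $z$ when multiplied by
$\prod_i\prod_{\nu\in W\mu_i}(1-z^{n_i}e^\nu)$.  In the twisted case we apply this
to $D_4$ and then restrict.  So $D\cK_\l$ is a polynomial, where
$D=\prod_{(n,\mu)}\prod_{\nu\in W\mu}(1-z^ne^\nu)$ and $(n,\mu)$ runs through the
following list:
$$
\begin{array}{c|l|l}
&\l=1&\l=2\\ \hline
G_2^{(1)}&(1,\w_1),(2,\w_1),(3,\w_2),(3,\w_2),(3,0)&(1,\w_2),(1,0)\\
D_4^{(3)}&(1,\w_1),(1,0),(1,0)&(1,\w_2),(1,\w_1),(1,\w_1),(1,\w_1),(1,0)
\end{array}
$$

Every term $z^me^\nu$ of $D$ or $\cK_\l$ has $\nu\preceq m\w_\l$.  Define its {\em
depth} to be the coefficient in $m\w_\l-\nu$ of the simple root other than
$\alpha_\l$.  Discarding the terms of positive depth is a ring homomorphism $\pi$.
Put $\xi=ze^{\w_\l}$ and $\eta=ze^{\w_\l-\alpha_\l}$.  The list shows that
$\pi(D)=(1-\xi)(1-\eta)$.  In $K_m(\l)$ only the top summand has terms of depth
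zero, and they form the $\alpha_\l$-string through $m\w_\l$.  Hence
$\pi(D\cK_\l)=1$.  Also $\pi(\tau)=\xi+\eta$ and $\pi(\delta)=\xi\eta$.

Now $D$ and $D\cK_\l$ are integer combinations of monomials $x^iy^jz^m$ with
$i\w_1+j\w_2\preceq m\w_\l$.  If $\l=1$, such a monomial equals
$\tau^i\delta^jz^{m-i-2j}$, and its leading term has depth $m-i-2j$.  If $\l=2$, put
$n=m-j$, so that the depth is $3n-2i\geq0$.  Then the monomial equals
$\tau^j(xz)^iz^{n-i}$ when $i\leq n$, and $\tau^j\delta^{i-n}(xz)^{3n-2i}$ when
$i>n$.  In every case a minor variable is present exactly when the depth is
positive, and then $\pi$ kills the monomial.

Since $\pi(\tau)$ and $\pi(\delta)$ are algebraically independent, it follows that
$D=1-\tau+\delta+p_0$ and $D\cK_\l=1+q$, where every monomial of $p_0$ and $q$
contains a minor variable.  Take $p=p_0-(1-\tau+\delta)q$.
\qed

We now allow real coefficients.  For a power series $f$ in $z$ over
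$R\otimes{\mathbb R}$, write $f\geq0$ if each coefficient is a nonnegative
combination of irreducible characters.  Sums and products of such series are
again $\geq0$.  Write $|f|\leq g$ if $g+f\geq0$ and $g-f\geq0$.  Bounds of this
kind can be added and multiplied.  We often use the familiar geometric series
argument: if $1/E\geq0$, and $v\geq0$ has no constant term, then $1/(E-v)\geq0$.
Finally, put $\theta=z\,d/dz$.

The next lemma is the key step.  It says that a large enough positive term can
absorb errors of either sign.

\begin{lemma}\label{lem_absorb}
Let $\tau,Z,\delta\geq0$ be homogeneous in $z$ of degrees $1,1,2$, and put
$\sigma=\tau+\delta+Z$.  Call a series $g$ {\em small} if $|g|\leq Z\,G(\sigma)$ and
$|\theta g|\leq Z\,G(\sigma)$ for some real power series $G$ with nonnegative
coefficients and $G(4)\leq1/40$.  If $g_0$ and $g_1$ are small, then
$$
\frac1{1-\tau+\delta+g_0}\geq0\quad\text{implies}\quad
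\frac1{1-\tau+\delta-2Z+g_1}\geq0.
$$
\end{lemma}

\pf For $0\leq t\leq1$, put
$$
g_t=(1-t)g_0+tg_1,\qquad E_t=1-\tau+\delta-(1+t)Z+g_t,\qquad f_t=1/E_t.
$$
The geometric series argument gives $f_0\geq0$, and we want $f_1\geq0$.  We will
show that $f_t$ obeys a differential equation with nonnegative coefficients.

Let $\Omega=(1-\sigma/4)^{-1}$.  Then $(3-\sigma)\Omega=4-\Omega$ and
$Z\Omega\leq\sigma\Omega\leq4\Omega$.  For $G$ as in the statement, both $G(\sigma)$
and $G(\sigma)\Omega$ are at most $\Omega/40$.  With $h_t=3g_t-2\theta g_t$, this
gives
\begin{equation}\label{errors}
|g_0-g_1|\leq\tfrac1{20}Z\Omega,\qquad
|h_t\Omega|\leq\tfrac5{40}Z\Omega\leq\tfrac12\Omega.
\end{equation}
Direct differentiation shows that
$$
\partial_tf_t=(Z+g_0-g_1)f_t^2,\qquad
3f_t+2\theta f_t=(3E_t-2\theta E_t)f_t^2=(3-\sigma-tZ+h_t)f_t^2.
$$
Therefore
\begin{equation}\label{flow}
\partial_tf_t=\tfrac14Z\Omega\,(3f_t+2\theta f_t)+H_tf_t^2,
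\end{equation}
where
\begin{align*}
H_t&=Z+g_0-g_1-\tfrac14Z\Omega\,(3-\sigma-tZ+h_t)\\
&=\tfrac14Z\Omega+\tfrac t4Z^2\Omega+(g_0-g_1)-\tfrac14Zh_t\Omega.
\end{align*}
By~(\ref{errors}), $H_t\geq(\frac14-\frac1{20}-\frac18)Z\Omega\geq0$.

Neither $Z\Omega$ nor $H_t$ has a constant term.  So~(\ref{flow}) expresses the
$t$-derivative of the coefficient of $z^n$ in $f_t$ as a polynomial in the earlier
coefficients, and this polynomial has coefficients $\geq0$.  The constant term of
$f_t$ is $1$.  Integrating from $t=0$, we find by induction on $n$ that every
coefficient of $f_t$ is $\geq0$ for all $t\in[0,1]$.
\qed

As a result, we can pass between $\cK_\l$ and $\cU_\l$ in either direction at the
price of one fixed shift.

\begin{cor}\label{cor_transfer}
There is an integer $N\geq1$ with the following property.  Put
$$
T_1(X,Y)=(X+N,\,Y),\qquad T_2(X,Y)=(X,\,Y+N(X+1)).
$$
Then for $\l=1,2$ and all $X,Y\geq0$ in $R$,
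\begin{enumerate}
\item[(a)] $\cK_\l(X,Y)\geq0$ implies $\cU_\l(T_\l(X,Y))\geq0$, and
\item[(b)] $\cU_\l(X,Y)\geq0$ implies $\cK_\l(T_\l(X,Y))\geq0$.
\end{enumerate}
\end{cor}

\pf Evaluate $\tau$, $\delta$ and the minor variables at $(X,Y)$, and let $Z$ be
$N/2$ times the sum of the minor variables.  The shift $T_\l$ replaces $\tau$ by
$\tau+2Z$, and it fixes $\delta$ and the minor variables.  So by
Lemmas~\ref{lem_rational} and~\ref{lem_absorb}, we need only check that $g=p/(1+q)$
is small, both as it stands and with $\tau+2Z$ in place of $\tau$.  Part (a) is
then the case $g_1=0$, and part (b) is the case $g_0=0$.

Each of $\tau$, $\tau+2Z$ and $\delta$ lies between $0$ and $2\sigma$.  Each minor
variable lies between $0$ and $2Z/N\leq2\sigma$.  Every monomial of $p$ and $q$ is
homogeneous in $z$ and contains a minor variable.  Hence there is a real
polynomial $P$ with nonnegative coefficients, independent of $N$, $X$ and $Y$, for
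which
$$
|p|,\ |q|,\ |\theta p|,\ |\theta q|\ \leq\ Z\,P(\sigma)/N\ \leq\ \sigma P(\sigma)/N.
$$
By the quotient rule, $|g|$ and $|\theta g|$ are at most $Z\,G(\sigma)$, where
$$
G(s)=\frac{P(s)}N\left(1-\frac{sP(s)}N\right)^{-2}.
$$
For large $N$ this series converges at $s=4$, and $G(4)\leq1/40$.
\qed

The advantage of $\cU_\l$ is that we can change variables in it exactly.

\begin{lemma}\label{lem_change}
Let $U,V\geq0$ in $R$ satisfy $1/(1-Uz+Vz^2)\geq0$.  Let $A$ and $B$ be series with
constant term $1$ such that $1/A$, $B/A$ and $(B^2-A)/A^2$ are all $\geq0$.  Then
$1/(A-BUz+Vz^2)\geq0$.
\end{lemma}

\pf Put $\zeta=zB/A$ and $v=Vz^2(B^2-A)/A^2$.  Both are $\geq0$ and have no constant
term, and
$$
A-BUz+Vz^2=A\,(1-U\zeta+V\zeta^2-v).
$$
Since $1/(1-U\zeta+V\zeta^2)\geq0$, the geometric series argument applies.
\qed

We now prove part (i) of Theorem~\ref{thm_G2}, for any $C\geq3N$.  Put $X=x+a$ and
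$Y=y+bx+c$.  We must show that $\cK_\l(X,Y)\geq0$, and we know that
$\cK_\l(x,y)\geq0$.  At each node we apply Corollary~\ref{cor_transfer}(a), then
Lemma~\ref{lem_change}, then Corollary~\ref{cor_transfer}(b).

\begin{enumerate}
\item $\l=1$:

By (a), the pair $U=x+N$, $V=y$ satisfies the hypothesis of
Lemma~\ref{lem_change}.  Put $a'=a-2N$ and $c'=c-bN$.  Our assumptions give
$0\leq b\leq a'/2$ and $0\leq c'\leq a'^2/4$.  We have
$$
1-(X-N)z+Yz^2=A-BUz+Vz^2,\qquad A=1-a'z+c'z^2,\quad B=1-bz.
$$
We can factor $A=(1-rz)(1-r'z)$ with real $r\geq a'/2\geq r'\geq0$, so $1/A\geq0$.
Note that $(s-s'z)/(1-rz)\geq0$ for real $s\geq0$ and $s'\leq rs$.  Since $b\leq r$,
this gives $B/A\geq0$.  It also gives $(B^2-A)/A^2\geq0$, because
$$
B^2-A=z\bigl((a'-2b)-(c'-b^2)z\bigr),\qquad
c'-b^2\leq(a'-2b)\,\frac{a'+2b}4\leq(a'-2b)\,r.
$$
Thus $\cU_1(X-N,Y)\geq0$, and (b) gives $\cK_1(X,Y)\geq0$.

\item $\l=2$:

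By (a), the pair $U=y+N(x+1)$, $V=x^3$ satisfies the hypothesis of
Lemma~\ref{lem_change}.  Put $b'=b-2N$ and $c''=c-N(a+2)$.  Our assumptions give
$b'\geq\sqrt{12a}$ and $c''\geq2a^{3/2}$.  With $u=b'x+c''$ and $w=X^3-x^3$, we have
$Y-N(X+1)=U+u$ and
$$
1-(U+u)z+X^3z^2=A-Uz+Vz^2,\qquad A=1-uz+wz^2.
$$
Now $A=(1-uz/2)^2-(u^2/4-w)z^2$, and
$$
\frac{u^2}4-w=\Bigl(\frac{b'^2}4-3a\Bigr)x^2+\Bigl(\frac{b'c''}2-3a^2\Bigr)x
+\Bigl(\frac{c''^2}4-a^3\Bigr)\geq0.
$$
So $1/A\geq0$, and then $(1-A)/A^2=(1/A-1)/A\geq0$ as well.
Lemma~\ref{lem_change} with $B=1$ gives $\cU_2(X,Y-N(X+1))\geq0$, and (b) gives
$\cK_2(X,Y)\geq0$.
\end{enumerate}

This proves (i).  For (ii) we need one fact about real numbers.

\begin{lemma}\label{lem_real}
There is a constant $C_1$ such that if $X>0$ and $Y$ are real numbers for which all
coefficients of $\cK_1(X,Y)$ are nonnegative, then $Y\leq X^2/4+C_1X$.
\end{lemma}

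\pf The coefficient of $z^2$ is $X^2-Y$, so $\rho=Y/X^2$ is at most $1$.  We may
therefore assume that $X$ is large and that $1/4<\rho\leq1$.  Put $z=u/X$.  By
Lemma~\ref{lem_rational}, the function $E=1/\cK_1(X,Y)$ is holomorphic for
$|u|\leq3$, and there
$$
E=1-u+\rho u^2+O(1/X)
$$
uniformly.  The roots of the quadratic have modulus $\rho^{-1/2}<2$, so on $|u|=3$
the quadratic has modulus greater than $1/4$.  By Rouch\'e's theorem, $E$ has a zero
with $|u|<3$.  As $1/E$ has nonnegative coefficients, Pringsheim's theorem shows
that $E$ has a real zero with $0<u<3$.  But for real $u$ the quadratic is at least
$1-1/(4\rho)\geq\rho-1/4$.  So $\rho-1/4=O(1/X)$.
\qed

Now let $Q\neq K$ be a positive solution, and take $\beta$, $\l$ and $\kappa$ as in
Lemma~\ref{lem_own}.  The possible values of $\beta$ form a chain
$\w_2-\w_1\prec\w_1\prec\w_2$, so $\beta$ is the least element of $\Sigma$.  If
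$b=0$, then $\beta=\w_\l$.  In that case $\pair\beta j=0$ at the other node $j$, and
the proof of Theorem~\ref{thm_rigid} produces a negative multiplicity.

So $\beta=\w_2-\w_1$, with $\l=2$ and $\kappa=b$.  We have $\beta+\alpha_1=\w_1$, and
Lemmas~\ref{lem_own} and~\ref{lem_neighbor} give
$$
d_m(2;\beta)=mb,\qquad d_m(1;\w_1)=ma-(m-1)b.
$$
Both are bounded below as $m\to\infty$, so $1\leq b\leq a$.  The trivial character
occurs in $Q_1(2)$ with multiplicity $1+c$ in type $G_2^{(1)}$ and $1+b+c$ in type
$D_4^{(3)}$, so $c\geq-b-1$.

The character of a module is positive at $e^h$ for every real $h$ in the Cartan
subalgebra.  So Lemma~\ref{lem_real} applies to the values of $X=x+a$ and
$Y=y+bx+c$ at any such point.  Taking $h=0$ gives $c\leq a^2/4+O(a)$.  Next take
$\alpha_1(h)=0$ and $e^{\alpha_2(h)}=w$, and let $w\to\infty$ with $a,b,c$ fixed.
Then $x=2w+x_0+O(1/w)$ and $y=w^2+y_1w+O(1)$, where $x_0$ and $y_1$ depend only on
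the type.  The lemma says that
$$
(2b-a+y_1-x_0)\,w\leq2C_1w+O(1),
$$
so $2b-a$ is bounded above by an absolute constant.  This proves (ii), after
enlarging $C$ if necessary.

Finally, for a given $a$ the rectangles of pairs $(b,c)$ in (i) and (ii) each
contain $a^3/8+O(a^{5/2})$ integer points.  The proof of Theorem~\ref{thm_G2} is
complete.
\qed

\subsection*{\boldmath $A_{2n}^{(2)}$}

Let $p_k(t)$ be the monic polynomial with
$p_k(u+u^{-1})=u^k+u^{k-1}+\cdots+u^{-k}$.  For a partition $\lambda$ with at most
$n$ parts, Weyl's formula can be written as
$$
V(\lambda)=\det\bigl(p_{\lambda_j+n-j}(t_i)\bigr)\Big/\prod_{i<j}(t_i-t_j);
$$
see for instance \cite[Section~4.1]{HL}.  The shift $t_i\mapsto t_i+c$ is a ring
automorphism, so it preserves the relations.  It also fixes the denominator above.

Write $p_k(t+c)=\sum_iS_{ki}\,p_i(t)$.  By the Cauchy--Binet formula, the
multiplicity of $V(\mu)$ in the shift of $V(\lambda)$ is the minor of $S$ with rows
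$\lambda_j+n-j$ and columns $\mu_j+n-j$.  The matrix $S$ is lower unitriangular
with integer entries.  So the minor is $1$ if $\mu=\lambda$, and it vanishes unless
$\mu\subseteq\lambda$, in which case $\mu\preceq\lambda$.  Thus the shift of $K$ is a
solution.  It adds $nc$ to $K_1(1)$, so different values of $c$ give different
solutions.  It remains to show that all minors of $S$ are nonnegative, for which we
use the three facts in the Appendix.

We have $tp_0=p_1-p_0$, and $tp_k=p_{k+1}+p_{k-1}$ for $k\geq1$.  So in the basis
$p_k$, multiplication by $t$ is the tridiagonal matrix $J$ with diagonal
$(-1,0,0,\ldots)$ and with $1$'s next to the diagonal.  Define $B(s)$ by
$(t+s)^k=\sum_iB(s)_{ki}\,p_i(t)$.  Its $k$th row is the top row of $(J+s)^k$.
Expanding $p_k(t+c)$ in powers of $t+c/2$ shows that
$$
S=B(-s)^{-1}B(s),\qquad s=c/2\geq2.
$$
By facts 2 and 3, $B(s)$ is totally nonnegative.  Let
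$\Delta=\mathrm{diag}(1,-1,1,\ldots)$.  The $k$th row of $\Delta B(-s)\Delta$ is the
top row of $(s-\Delta J\Delta)^k$.  The tridiagonal matrix $s-\Delta J\Delta$ has
diagonal $(s+1,s,s,\ldots)$ and $1$'s next to the diagonal, so $\Delta B(-s)\Delta$
is totally nonnegative too.  By fact 1, the same is true of $B(-s)^{-1}$ and of $S$.
This proves Theorem~\ref{thm_A}, and with it Theorem~\ref{thm_main}.
\qed

\section*{Appendix: Totally Nonnegative Matrices}

A matrix is {\em totally nonnegative} if all of its minors are nonnegative.  We
collect the standard facts used above.  For the infinite matrices in question, each
reduces to a statement about finite leading blocks.

\begin{enumerate}
\item Products of totally nonnegative matrices are totally nonnegative, by
Cauchy--Binet.  If $T$ is invertible and totally nonnegative, so is
$\Delta T^{-1}\Delta$, by Jacobi's formula for the minors of an inverse.

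\item A nonnegative tridiagonal matrix is totally nonnegative if its principal
minors are nonnegative \cite[Theorem~4.3]{P}.  This holds when each diagonal entry
is at least the sum of the other entries in its row.

\item If $T$ is tridiagonal and totally nonnegative, then the matrix $B$ whose
$k$th row is the top row of $T^k$, for $k\geq0$, is totally nonnegative~\cite{CLW}.
Indeed, let $B_k$ be the leading $k\times k$ block of $B$.  Then $B_{k+1}$ is
$\mathrm{diag}(1,B_k)$ times the matrix formed by placing the row $(1,0,\ldots,0)$
above the first $k$ rows of $T$, and induction applies.
\end{enumerate}

\section{Summary and Further Questions}
\label{sec_questions}

Positivity singles out the Kirillov--Reshetikhin characters among the solutions of
the $Q$-system in every type except $G_2^{(1)}$, $D_4^{(3)}$ and $A_{2n}^{(2)}$, and
in those types it does not.  The list of types is now complete, but our description
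of the new solutions is not.

\begin{enumerate}
\item Theorem~\ref{thm_G2} determines the set of positive triples only up to a
proportion $O(a^{-1/2})$.  The constant $C$ can be computed from the polynomials in
Lemma~\ref{lem_rational}, but we have not computed it, and we do not know the
smallest new solution.  One natural family lies just outside the range we can
handle.  In type $G_2^{(1)}$, adding $s$ to both three-dimensional characters of
$\mathfrak{sl}_3\subset G_2$ gives the triple $(2s,s,s^2+s)$.  Is it positive for all
large $s$?

\item Kleber's proof for the classical types looks only at $m\leq3$.  Our constant
$M$ depends on stable weight multiplicities and will be much larger.  How many
levels are really needed for $E_8$?

\item The new solutions are characters of $\g$-modules, but our proofs only count
multiplicities.  It would be interesting to construct the modules in a natural way,
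with the relations~(\ref{polyrel}) coming from exact sequences as they do
in~\cite{N,H1}.
\end{enumerate}

\end{document}
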